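\documentclass[10pt,leqno,oneside,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\Homeo}{\mathrm{Homeo}}

\begin{document}

\title[Foliations and orders on graph manifolds]{Foliations, orders and graph manifolds:\\ a short proof of the Boyer--Clay theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyer and Clay proved that a graph manifold with finite first homology carries a co-oriented taut foliation exactly when its fundamental group is left-orderable. We give a short proof. First we cut the manifold into solid tori and products of a pair of pants with a circle, and show that a left-order foliates these blocks so that the boundary foliations match. For the converse, we read off the slopes of a taut foliation from the action of the Seifert fibres on leaf spaces, and write down left-orders with those slopes. The proof does not use the Jankins--Neumann--Naimi theorem, the classification of essential laminations in Seifert manifolds, or the thickening of leaves. It also gives the horizontal and strongly rational forms of the theorem.
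\end{abstract}

\maketitle

\section{Introduction}

The L-space conjecture predicts that three properties of a closed, orientable, irreducible $3$-manifold are equivalent: carrying a co-oriented taut foliation, having a left-orderable fundamental group, and not being an L-space (\cite{BGW}, \cite{Ju}). All three hold when the first Betti number is positive (\cite{Ga}, \cite{BRW}), so the problem concerns rational homology spheres. For graph manifolds, the equivalence of the first two is the main theorem of Boyer and Clay's paper \cite{BC1}. Our purpose is to prove it by a simpler method.

\begin{theorem}[Boyer--Clay]\label{main}
For a graph manifold $W$ with finite first homology, the three conditions below are equivalent.

$(1)$ $W$ carries a co-oriented taut foliation.

$(2)$ The group $\pi_1(W)$ can be left-ordered.

$(3)$ Some homomorphism $\pi_1(W)\to\Homeo_+(\R)$ is non-trivial.
\end{theorem}

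By \cite{OSz}, \cite{Bn} and \cite{KR}, such a $W$ is therefore not an L-space when its group is left-orderable. The converse to this consequence is proved in \cite{HRRW}.

Two refinements from \cite{BC1} follow with little extra work. A foliation is \emph{horizontal} when the Seifert fibres of all the JSJ pieces are transverse to it. It is \emph{strongly rational} when, after an isotopy, it cuts every JSJ torus in a fibration by circles.

\begin{theorem}[Boyer--Clay]\label{horizontal}
For $W$ as above, these conditions are equivalent.

$(1)$ $W$ carries a co-oriented horizontal foliation.

$(2)$ The Seifert fibres of all pieces are cofinal in some left-order on $\pi_1(W)$.

$(3)$ They all act without fixed points under some homomorphism $\rho:\pi_1(W)\to\Homeo_+(\R)$.
\end{theorem}

\begin{theorem}[Boyer--Clay]\label{rational}
For $W$ as above, these conditions are equivalent.

$(1)$ $W$ carries a co-oriented taut foliation which is strongly rational.

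$(2)$ Some order as in Theorem \ref{horizontal}$(2)$ has a convex normal subgroup $C$ with $C\cap\pi_1(T)\cong\Z$ for every JSJ torus $T$.

$(3)$ Some $\rho$ as in Theorem \ref{horizontal}$(3)$ has $\ker\rho\cap\pi_1(T)\cong\Z$ for every JSJ torus $T$.
\end{theorem}

The proof in \cite{BC1} records an order or a foliation by its slopes on the JSJ tori. A slope does not determine a foliation of a torus, and much of the work lies in making the foliations of adjacent pieces match. The theorem of Jankins, Neumann and Naimi (\cite{JN}, \cite{Na}) is used to pass to rational slopes and to representations in certain Lie groups. Leaves are then thickened and holonomy is inserted, with separate arguments for non-compact, compact horizontal and vertical leaves. The other direction rests on Brittenham's theory of essential laminations in Seifert manifolds (\cite{Br1}, \cite{Br2}). The gluing steps have since been extended to more general manifolds (\cite{BGH}, \cite{BC2}), but we know of no other proof of Theorem \ref{main}.

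Our approach is to keep the whole action in place of its slope. A left-order makes $\pi_1(W)$ act on $\R$, and the group of each torus preserves the convex hull of its orbit of $0$. The action on that interval determines a foliation of the torus. The key fact, Proposition \ref{pants}, is that the three foliations obtained in this way on the boundary of a pair of pants times a circle always extend over its interior. This gives $(2)\Rightarrow(1)$ by a single construction, which does not distinguish rational from irrational slopes, or horizontal from vertical ones. For $(1)\Rightarrow(2)$, three short lemmas on leaf spaces replace Brittenham's theory, and one formula supplies all the orders we need.

Beyond textbook material, we quote four general results, stated as Theorems \ref{brw}--\ref{br}. None is specific to Seifert or graph manifolds, and none is needed for $(2)\Rightarrow(1)$. We use no result of \cite{BC1}, and we do not assume the closed Seifert case. We do not reprove the results of \cite{BC1} on Heegaard Floer detection, or its explicit description of the detected slopes.

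Several ingredients have earlier sources. Foliations, in general singular or defined off a ball, were built from left-orders by Baik, Hensel and Wu \cite{BHW} and by Zhao \cite{Zh}, and Li \cite{Li} obtained taut ones in Heegaard genus two. The dichotomy in Proposition \ref{dichotomy} is deduced in \cite{BC1} from Brittenham's work. Our leaf space arguments are in the spirit of Barbot \cite{Ba} and of Roberts and Stein \cite{RS}. Lyu \cite{Ly} also rules out Reeb annuli by means of essential annuli, as we do in Lemma \ref{no reeb}. The plan of \S\ref{orders}, which is to amalgamate conjugation-invariant families of lexicographic orders, is Boyer and Clay's.

Conventions and quoted results are collected in \S\ref{notation}. We pass from orders to foliations in \S\ref{foliations}. The restriction of a taut foliation to a piece is analysed in \S\ref{pieces}, and the proof of Theorem \ref{main} is completed in \S\ref{orders}. The two refinements are deduced in \S\ref{refinements}.

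\section{Assumptions and notation}\label{notation}

\subsection{Graph manifolds}\label{graph}
From now on $W$ is a closed, connected, orientable $3$-manifold with finite first homology, which is split into Seifert manifolds by a possibly empty family of disjoint incompressible tori. We take a family with the fewest members. These are the \emph{JSJ tori}, and the Seifert manifolds are the \emph{pieces}. By minimality, no piece is $T^2\times[0,1]$, and adjacent pieces have no Seifert structures whose fibres are isotopic in their common torus. A piece which is a twisted $I$-bundle over the Klein bottle is given its structure with base $D^2(2,2)$. The manifold $W$ is irreducible unless it is $\R P^3\#\R P^3$.

Every torus in $W$ separates. Hence any splitting of $W$ along tori is dual to a tree, and the base of a piece $M$ is a sphere or a projective plane with $r\ge0$ holes. In the second case
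\[
\pi_1(M)=\left\langle y_1,\dots,y_n,x_1,\dots,x_r,z,h\ :\
\begin{array}{l}
[h,y_i]=[h,x_j]=1,\quad y_i^{a_i}=h^{b_i},\\
zhz^{-1}=h^{-1},\quad y_1\cdots y_nx_1\cdots x_rz^2=1
\end{array}\right\rangle .
\]
In the first case $z$ and the relation $zhz^{-1}=h^{-1}$ are omitted. The boundary tori $T_j$ have groups $\langle x_j,h\rangle$. The regular fibre $h$ has infinite order in $\pi_1(W)$ whenever this group is infinite. An essential annulus in $M$ is vertical in some Seifert structure on $M$. See \cite{Ha} and \cite{Sc} for these facts.

\subsection{Slopes}\label{slopes}
Let $A\cong\Z^2$. An \emph{$A$-line} is an open interval $I$ on which $A$ acts by increasing homeomorphisms with no global fixed point. If two commuting increasing homeomorphisms both have fixed points, they have a common one. So some element of $A$ has none, and we can identify $I$ with $\R$ so that this element or its inverse is $t\mapsto t+1$. Translation number is then a non-zero homomorphism $\tau:A\to\R$ with the following properties (\cite[\S5]{Gh}):
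\begin{itemize}
\item $|g(t)-t-\tau(g)|\le1$ for all $g$ and $t$;
\item $\tau(g)>0$ if and only if $g(t)>t$ for all $t$;
\item $\tau(g)=0$ if and only if $g$ has a fixed point.
\end{itemize}
We call $\tau$, taken up to a non-zero factor, the \emph{slope} of $I$.

\subsection{Left-orders}
The trivial group does not count as left-orderable. A countable left-ordered group $G$ has a \emph{dynamical realisation}. This is an action on $\R$ by increasing homeomorphisms for which $g\mapsto g(0)$ is strictly increasing and unbounded in both directions (\cite[Theorem 6.8]{Gh} and its proof).

\begin{theorem}[{\cite[Theorem 1.1]{BRW}}]\label{brw}
The group of a compact, connected, orientable, irreducible $3$-manifold is left-orderable if it has a non-trivial homomorphism to $\Homeo_+(\R)$.
\end{theorem}

This applies to every piece with non-empty boundary, because its group maps onto $\Z$.

\begin{theorem}[{Bludov--Glass \cite[Theorem A]{BG}; Chiswell \cite[Lemma 2.2]{Ch}}]\label{bg}
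Suppose that each vertex group of a finite tree of groups is given a non-empty, conjugation-invariant set of left-orders. If the sets at the two ends of each edge restrict to the same set of orders on the edge group, then the fundamental group is left-orderable.
\end{theorem}

\subsection{Foliations}
As in \cite{BC1}, foliations are of class $C^0$. After an isotopy they have smooth leaves and a continuous tangent plane field \cite{Ca}. A \emph{closed transversal} is a positively transverse loop, not necessarily embedded, and a foliation is \emph{taut} if each leaf meets one. A co-oriented taut foliation of $W$ has no compact leaf, since such a leaf would be non-separating.

\begin{theorem}[{Novikov, Goodman; see \cite[I, \S6.3 and II, Chapter 9]{CC}, \cite{So}}]\label{novikov}
Consider a co-oriented foliation of a closed, connected, orientable $3$-manifold.

$(1)$ A leaf which meets no closed transversal is a torus.

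$(2)$ If no leaf is a sphere or a compressible torus, then closed transversals have infinite order in the fundamental group, and the leaves in the universal cover are properly embedded planes.
\end{theorem}

The last quoted result is the general position theorem of Roussarie and Thurston, in the form due to Brittenham and Roberts. They make the foliation essential in the manifold split along the tori, with one exception which requires torus leaves. We need only the following consequence.

\begin{theorem}[{\cite{BR}; see also \cite{BNR}}]\label{br}
If $W$ has a co-oriented taut foliation, then it has one which is transverse to the JSJ tori and whose restrictions to the pieces have no boundary-parallel annulus as a leaf.
\end{theorem}

\section{Constructing foliations via left-orders}\label{foliations}

\subsection{Foliations of tori}

\begin{definition}
Let $T$ be a torus and let $I$ be a $\pi_1(T)$-line of slope $\tau$. A co-oriented foliation of $T$ is \emph{modelled on $I$} if the universal cover of $T$ can be identified with $\R\times I$ so that
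\begin{itemize}
\item the leaves are the lines $\R\times\{t\}$, co-oriented by increasing $t$;
\item $g\in\pi_1(T)$ acts by $(s,t)\mapsto(s+\varphi(g),g(t))$, where $\varphi:\pi_1(T)\to\R$ is a homomorphism linearly independent of $\tau$.
\end{itemize}
\end{definition}

The choice of $\varphi$ is immaterial. This follows from the classical device of averaging along a flow (cf.\ \cite{Fu}).

\begin{lemma}\label{unique}
Two co-oriented foliations of $T$ modelled on $I$ are isotopic.
\end{lemma}

\begin{proof}
Let $\varphi$ and $\varphi'=a\varphi+b\tau$ be their homomorphisms, so that $a\ne0$. Identify $I$ with $\R$ as in \S\ref{slopes}, and let $\pi_1(T)$ act on $\R\times I$ using $\varphi$. A partition of unity on $T$ gives a continuous function $f_0:\R\times I\to\R$ with $f_0(gp)=f_0(p)+\varphi'(g)$. The function $f_0(s,t)-as-bt$ is bounded, since the action is cocompact and each $g$ changes its value by at most $|b|$. Hence for large $N$ the function
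\[
f(s,t)=\frac1N\int_0^N f_0(s+u,t)\,du
\]
has $\partial f/\partial s=(f_0(s+N,t)-f_0(s,t))/N$ within $|a|/2$ of $a$ everywhere. It also satisfies $f(gp)=f(p)+\varphi'(g)$. So $(s,t)\mapsto(f(s,t),t)$ is a homeomorphism conjugating the first action to the second. It descends to a homeomorphism of $T$ which takes one co-oriented foliation to the other. This map induces the identity on $\pi_1(T)$, and so is isotopic to the identity.
\end{proof}

Suppose that $A\cong\Z^2$ acts on $\R$ by increasing homeomorphisms and does not fix $0$. We write $I(A)$ for the convex hull of the orbit of $0$. The orbit has no largest or smallest point and cannot cross a global fixed point. Thus $I(A)$ is an $A$-line.

\subsection{Foliations of a pair of pants times a circle}
Let $P$ be a pair of pants, and write
\[
\pi_1(P\times S^1)=\langle x,y,z:xyz=1\rangle\times\langle h\rangle,
\]
where the three boundary tori have groups $\langle x,h\rangle$, $\langle y,h\rangle$ and $\langle z,h\rangle=\langle xy,h\rangle$.

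\begin{proposition}\label{pants}
Let $\pi_1(P\times S^1)$ act on $\R$ by increasing homeomorphisms, with $h(0)\ne0$. Then $P\times S^1$ has a co-oriented foliation, transverse to the boundary, whose restriction to each boundary torus $T$ is modelled on $I(\pi_1(T))$. Each of its leaves meets the boundary.
\end{proposition}

\begin{proof}
\emph{Step 1. Normalising the generators.}
Let $J$ be the component of $\R\setminus\mathrm{Fix}(h)$ containing $0$. It is the convex hull of the $h$-orbit of $0$. Since $h$ is central, each group element preserves $J$, or moves it entirely to the right, or moves it entirely to the left. So among $x,y,z$ there are two which do not move $J$ to the left, or two which do not move it to the right. We may permute $x,y,z$ cyclically. We may also reflect $\R$, which only reverses the co-orientation sought. Hence we can assume that neither $x$ nor $y$ moves $J$ to the left.

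If $x$ preserves $J$, then its displacement is bounded in a coordinate on $J$ in which $h$ is a translation. So some $xh^m$ moves every point of $J$ to the right, and likewise for $y$. Replacing $x$ and $y$ by $xh^m$ and $yh^n$ changes the product structure on $P\times S^1$ but not the three boundary subgroups. We can therefore assume that
\[
w(t)>t\qquad\text{for all }t\in J\text{ and }w\in\{x,y,xy\}.
\]
For each such $w$, put $I_w=I(\langle w,h\rangle)$. Since $w$ fixes no point of $J$, the convex hull of the $w$-orbit of $0$ contains $J$. It then contains every $w^k(J)$, and so equals $I_w$. Thus $w$ moves every point of $I_w$ to the right.

\emph{Step 2. Three foliated annuli.}
Let
\[
Y=\R^2/\big((s,t)\sim(s+1,h(t))\big),
\]
foliated by the images of the lines $t=\text{constant}$ and co-oriented by increasing $t$. The group $\langle x,y\rangle$ acts on $Y$ through the second coordinate. It preserves the foliation and the projection $s:Y\to S^1=\R/\Z$.

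Choose a homeomorphism $\gamma:\R\to J$ with $\gamma(s+1)=h(\gamma(s))$. Its graph projects to a circle $c\subset Y$ transverse to the foliation. For $w\in\{x,y,xy\}$, the circle $w(c)$ lies strictly above $c$ by Step 1. Let $Y_w$ be the annulus between them. It is a fundamental domain for the action of $w$ on the image of $\R\times I_w$ in $Y$. So gluing its two boundary circles by $w$ gives a torus whose foliation is modelled on $I_w$, with $\varphi(h)=1$ and $\varphi(w)=0$.

Identify $Y_w$ with $[0,1]\times S^1$ by a homeomorphism preserving $s$ and taking $c$ to $\{0\}\times S^1$. Call the resulting foliation $\mathcal A_w$. The gluing above becomes $(0,s)\sim(1,s)$, after which $[0,1]\times\{0\}$ represents $w$ and $\{0\}\times S^1$ represents $h$. Since
\[
Y_{xy}=Y_x\cup x(Y_y),
\]
we can take $\mathcal A_{xy}$ to be $\mathcal A_x$ followed by $\mathcal A_y$.

\emph{Step 3. Assembly.}
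Regard $P$ as a disk $D$ with two bands attached, whose cores represent $x$ and $y$. Foliate $D\times S^1$ by the disks $D\times\{s\}$. Over the band for $w\in\{x,y\}$, use the product of $\mathcal A_w$ with an interval running across the band. These foliations fit together, because $\mathcal A_w$ is transverse to its two boundary circles. They can be coherently co-oriented: on all these circles the co-orientation is that of increasing $s$ if $\gamma$ is increasing, and of decreasing $s$ otherwise. Every leaf meets $\partial P\times S^1$.

One component of $\partial P$ runs over the first band, one over the second, and one over both in succession. So the boundary foliations are $\mathcal A_x$, $\mathcal A_y$ and $\mathcal A_{xy}$, closed up as in Step 2, except that annuli foliated by parallel arcs have been inserted along transverse circles. These annuli can be absorbed into collars of the circles. Hence the boundary foliations are modelled on $I_x$, $I_y$ and $I_{xy}$.
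\end{proof}

\subsection{Proof that (2) implies (1) in Theorem \ref{main}}
Suppose that $\pi_1(W)$ is left-orderable. It is then infinite and torsion-free, so the regular fibre of each piece is non-trivial in it.

If a piece has a non-orientable base, cut off the part lying over a M\"obius band without cone points, and refibre that part over $D^2(2,2)$. The new regular fibre is $z^2$, where $zhz^{-1}=h^{-1}$. It is non-trivial in $\pi_1(W)$, since otherwise $z=1$ and $h^2=1$. All bases are now planar. Cut out fibred solid tori around the exceptional fibres, and around enough regular fibres to leave each base with at least three boundary circles. Then cut the bases into pairs of pants. This splits $W$ into a tree of \emph{blocks}. Each block is either a copy of $P\times S^1$ whose fibre is non-trivial in $\pi_1(W)$, or a solid torus adjacent to such a copy.

Choose a base point in each block and in each splitting torus. Join the base point of each block to those of its boundary tori, using in $P\times S^1$ paths which give the subgroups $\langle x,h\rangle$, $\langle y,h\rangle$, $\langle z,h\rangle$. These paths form a tree. They therefore define compatible homomorphisms from the groups of the blocks and tori to $\pi_1(W)$.

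Let all these groups act on $\R$ through a dynamical realisation of $\pi_1(W)$. The fibre of each $P\times S^1$ moves $0$, so Proposition \ref{pants} foliates these blocks. If $T$ bounds a solid torus block $V$, then $\pi_1(T)$ acts through $\pi_1(V)\cong\Z$, which acts freely on $I=I(\pi_1(T))$. So $V\cong D^2\times(I/\Z)$, and its foliation by meridian disks is modelled on $I$ along $T$.

On each splitting torus $T$, the foliations coming from the two sides are both modelled on $I(\pi_1(T))$. By Lemma \ref{unique} they agree after an isotopy supported in a collar, and we obtain a co-oriented foliation of $W$. Every leaf meets some splitting torus $T$. Through every point of $T$ there is a closed transversal: lift the point to $p\in\R\times I(\pi_1(T))$, choose $g$ with $\tau(g)>0$, and project the segment from $p$ to $gp$. So the foliation is taut. \qed

\section{Taut foliations in the Seifert pieces}\label{pieces}

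In this section $\F$ is a co-oriented taut foliation of $W$ satisfying the conclusion of Theorem \ref{br}. Let $M$ be a piece, possibly $W$ itself, with regular fibre $h$ and universal cover $X$. By leaves of $M$ we mean leaves of $\F|M$, and by leaves of $X$ we mean their lifts.

\subsection{The leaf space}

\begin{lemma}\label{basic}
$(1)$ Each leaf $\lambda$ of $X$ is closed and simply connected, and divides $X$ into an open positive side $\lambda^+$ and an open negative side $\lambda^-$.

$(2)$ A leaf of $X$ meets each boundary plane of $X$ in at most one line.

$(3)$ A leaf of $M$ which meets no closed transversal in $M$ is an essential annulus.
\end{lemma}

\begin{proof}
Let $DM$ be the foliated double of $M$, or $M$ itself if $M$ is closed. A closed leaf of a foliated torus is an essential curve. So no leaf of $M$ is a disk, and each compact annulus leaf is incompressible. Such an annulus is not boundary-parallel, so it is essential and its double is an incompressible torus. As $\F$ has no compact leaves, Theorem \ref{novikov}(2) applies to $DM$.

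The leaves of $X$ are thus obtained by cutting properly embedded planes in $\widetilde{DM}$ along properly embedded lines. They are two-sided and $X$ is simply connected, so (1) follows. Suppose that a leaf meets a boundary plane $\Pi$ in two lines. An arc joining them in the leaf, together with its mirror image in $\Pi$, is a loop in a plane which crosses a properly embedded line exactly once. This is impossible, which proves (2). Finally, the folding map $DM\to M$ takes closed transversals to closed transversals, so (3) follows from Theorem \ref{novikov}(1).
\end{proof}

The leaf space $\LL$ of $X$ is therefore a connected, oriented, possibly non-Hausdorff $1$-manifold in which every point separates. Write $\lambda<\mu$ if a positive transversal runs from $\lambda$ to $\mu$. In that case $\mu^+\subset\lambda^+$ and $\lambda^-\subset\mu^-$. The leaves crossed by the transversal are exactly those which separate $\lambda$ from $\mu$. They form an open interval $(\lambda,\mu)\subset\LL$ which depends only on its endpoints.

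The group $\pi_1(W)$ is infinite by Theorem \ref{novikov}(2), so $\langle h\rangle$ is an infinite cyclic normal subgroup of $\pi_1(M)$. It preserves each boundary plane of $X$. Call a side of a leaf \emph{thin} if it is disjoint from its image under $h$. A side contained in a thin side is thin. Every $\pi_1(M)$-translate of a thin side is also thin, because each conjugate of $h$ is $h^{\pm1}$.

\begin{lemma}\label{no reeb}
The foliation of a JSJ torus $T$ contains no Reeb annulus.
\end{lemma}

\begin{proof}
Suppose that it contains one, $R$, with boundary leaf $c$. Let $M$ be either piece adjacent to $T$. We show that $c$ is isotopic to a fibre of some Seifert structure on $M$, which contradicts \S\ref{graph}.

Assume that $c$ does not represent $h^{\pm1}$. Reversing the co-orientation if necessary, we can suppose that it points into $R$ along $\partial R$. Lift $R$ to a strip in a boundary plane $\Pi$ of $X$. Then $h$ moves the interior of the strip off itself. Let $\lambda$ be the leaf of $X$ containing the edge of the strip which covers $c$. By Lemma \ref{basic}(2), $\lambda^+\cap\Pi$ is a half-plane bounded by that edge. It meets its translate by $h$, so $\lambda^+$ is not thin.

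A leaf $\mu$ slightly above $\lambda$ meets $\Pi$ in a single line inside the strip, and $\mu^+\cap\Pi$ lies inside the strip too. Hence $h\mu\subset\mu^-$ and $\mu\subset h\mu^-$, which means that $\mu^+$ is thin. If $\lambda<g\lambda$ for some $g\in\pi_1(M)$, we could choose $\mu\in(\lambda,g\lambda)$. Then $g\lambda^+\subset\mu^+$ would be thin, and so would $\lambda^+$. Thus the leaf of $M$ containing $c$ meets no closed transversal. By Lemma \ref{basic}(3) it is an essential annulus, and so it is vertical in some Seifert structure.
\end{proof}

A foliation of a torus without Reeb annuli is the suspension of a circle homeomorphism (\cite[Chapter I]{HH}). So every leaf of $\F\cap T$ meets a closed transversal in $T$, and the leaf space of the universal cover of $T$ is a $\pi_1(T)$-line $I_T$. We denote its slope by $\tau_T$.

By Lemma \ref{basic}(3), every leaf of $M$ now meets a closed transversal in $M$. Consequently the set of points which can be reached from a given leaf by positive transversals is open and closed in $M$. In other words,
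\begin{equation}\label{transitive}
\text{for all }\lambda,\mu\in\LL\text{ there is a }g\in\pi_1(M)\text{ with }\lambda<g\mu. \tag{$*$}
\end{equation}

\subsection{The action of the fibre}
The next proof is a Poincar\'e--Bendixson argument of the kind used by Plante \cite{Pl}.

\begin{lemma}\label{fixed}
If $h$ fixes a leaf $\lambda$ of $X$, then its image $\Lambda$ in $M$ is a compact annulus whose boundary circles represent $h^{\pm1}$.
\end{lemma}

\begin{proof}
The orientable surface $\Lambda$ is not closed, so its group is free. That group has $\langle h\rangle$ as a normal subgroup, so it is cyclic and the interior of $\Lambda$ is an open annulus. By Lemma \ref{basic}(2), $h$ preserves each boundary line of $\lambda$. So $\partial\Lambda$ consists of circles representing $h^{\pm1}$, and it remains to prove compactness.

If $\Lambda$ is not compact, then infinitely many of its plaques accumulate on some leaf $\Lambda'$, possibly $\Lambda$ itself. A lift $\lambda'$ of $\Lambda'$ is then a limit of distinct translates of $\lambda$, all of which are fixed by $h$. By \eqref{transitive}, $\lambda'$ lies in an interval $(g_1\lambda,g_2\lambda)$. This interval is $h$-invariant and Hausdorff, so $h$ fixes $\lambda'$. Hence the interior of $\Lambda'$ is also an open annulus.

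Take a closed transversal $\eta$ through the interior of $\Lambda'$. It meets $\Lambda'$ in a countable set, so some oriented core circle $\gamma$ of $\Lambda'$ misses it. Join $\gamma$ to a point of $\eta$ by an arc $\delta\subset\Lambda'$. Erect an embedded fence of short transversals over $\gamma\cup\delta$, so that the part over $\gamma$ misses $\eta$ and the transversal over the far end of $\delta$ lies in $\eta$.

The class $h$ is a power of the class of $\gamma$. So a non-zero power of the holonomy of $\gamma$ fixes the nearby points of $\Lambda$. The holonomy is increasing, so it fixes them itself. Therefore $\Lambda$ meets the fence in infinitely many disjoint copies $\gamma_k\cup\delta_k$ of $\gamma\cup\delta$, and each $\delta_k$ ends on $\eta$.

Each $\gamma_k$ is essential in $M$, and so is a core of $\Lambda$. Choose three which are coherently oriented in $\Lambda$. The outer two bound an annulus in $\Lambda$ which contains the middle one together with its arc. This annulus therefore meets $\eta$, always with the same sign. Adding the band of the fence between its two boundary circles gives a $2$-cycle with non-zero intersection number with $\eta$. This is impossible, since $H_1(W)$ is finite.
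\end{proof}

\begin{lemma}\label{free}
If $h$ fixes no leaf of $X$, then $\LL\cong\R$.
\end{lemma}

\begin{proof}
We first show that no side is thin. Suppose, say, that some positive side is. By \eqref{transitive}, all positive sides are. Take a leaf $\nu$, a point $p\in\nu$ and a path $\sigma$ from $p$ to $hp$. For each $\mu<\nu$ we have $p\in\mu^+$ and hence $hp\notin\mu^+$, so $\sigma$ meets $\mu$. Let $s$ be the supremum of the times at which $\sigma$ meets a leaf less than $\nu$. A foliation chart around $\sigma(s)$ contains a plaque of such a leaf. A plaque below both this one and $\sigma(s)$ lies in a leaf $\mu<\nu$ with $\sigma(s)\in\mu^+$. Since $hp\notin\mu^+$, the path meets $\mu$ after time $s$, which is a contradiction.

For two distinct leaves, some side of one is disjoint from some side of the other. Apply this to $\lambda$ and $h\lambda$. As no side is thin, exactly one of the following holds:
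\[
\text{$\lambda$ \emph{rises}: } h\lambda\subset\lambda^+\text{ and }\lambda\subset h\lambda^-;
\qquad
\text{$\lambda$ \emph{falls}: } h\lambda\subset\lambda^-\text{ and }\lambda\subset h\lambda^+ .
\]
Suppose that $\lambda$ rises and $\mu$ is close to $\lambda$. If $\mu<\lambda$ then $h\mu\subset\lambda^+\subset\mu^+$, and if $\mu>\lambda$ then $\mu\subset h\lambda^-\subset h\mu^-$. In both cases $\mu$ rises. So rising is an open condition, and by symmetry so is falling. Since $\LL$ is connected, after replacing $h$ by $h^{-1}$ if necessary, every leaf rises.

If distinct leaves $\lambda$ and $\mu$ are not separated in $\LL$, then they are limits of the same leaves, both from below or both from above. In the first case $\lambda^+$ and $\mu^+$ are disjoint, and they are saturated neighbourhoods of $h\lambda$ and $h\mu$. In the second, $\lambda^-$ and $\mu^-$ are disjoint saturated neighbourhoods of $h^{-1}\lambda$ and $h^{-1}\mu$. Both are impossible, since $h$ is a homeomorphism of $\LL$. So $\LL$ is Hausdorff, and hence a line.
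\end{proof}

Call a torus $T\subset\partial M$ \emph{vertical in $M$} if $\tau_T(h)=0$. Equivalently, $\F\cap T$ has a closed leaf representing $h^{\pm1}$.

\begin{proposition}\label{dichotomy}
$(1)$ If no boundary torus is vertical in $M$, then $\LL$ is a line on which $h$ has no fixed point. For each $T\subset\partial M$, the natural $\pi_1(T)$-equivariant map $I_T\to\LL$ is a homeomorphism.

$(2)$ If the base of $M$ is orientable, then the number of vertical boundary tori is not $1$.
\end{proposition}

\begin{proof}
(1) By Lemma \ref{fixed}, $h$ fixes no leaf, so $\LL\cong\R$ by Lemma \ref{free}. The map $I_T\to\LL$ is continuous and strictly increasing. Its image is an $h$-invariant interval, and so is all of $\LL$.

(2) Suppose that only $T_1$ is vertical. By Lemma \ref{fixed}, a closed leaf of $\F\cap T_1$ lies in a compact annulus leaf which misses the other boundary tori. Intersection number with this annulus is a homomorphism $\pi_1(M)\to\Z$. It is non-zero on a closed transversal in $T_1$. But it vanishes on $h$, hence on the $y_i$, and on $x_2,\dots,x_r$, and these elements generate $\pi_1(M)$.
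\end{proof}

\section{Constructing left-orders via foliations}\label{orders}

We keep the notation of \S\ref{pieces}. For a JSJ torus $T$, let $\mathfrak O(T)$ be the set of orders on $\pi_1(T)$ in which all elements with $\tau_T>0$ have the same sign. Such an order is determined by that sign and, if $\ker\tau_T$ is non-trivial, by the sign of a generator of $\ker\tau_T$. The set $\mathfrak O(T)$ depends only on $\F\cap T$.

\begin{proposition}\label{family}
If $\partial M\ne\emptyset$, then $\pi_1(M)$ has a non-empty, conjugation-invariant set of left-orders whose set of restrictions to each boundary torus $T$ is $\mathfrak O(T)$.
\end{proposition}

\begin{proof}
We first define a homomorphism $\psi:\pi_1(M)\to\Z$ and an action of $\pi_1(M)$ on $\R$ with the following properties.
\begin{enumerate}
\item[(a)] The kernel of $\psi$ acts by increasing homeomorphisms.
\item[(b)] If $T$ is vertical, then $\psi|\pi_1(T)$ is a non-zero multiple of $\tau_T$, and $h$ has no fixed point.
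\item[(c)] If $T$ is not vertical, then $\psi|\pi_1(T)=0$, and $\R$ is a $\pi_1(T)$-line of slope $\tau_T$.
\end{enumerate}
If no torus is vertical, take $\psi=0$ and the action on $\LL$ (Proposition \ref{dichotomy}(1)).

Otherwise use the presentation in \S\ref{graph}. Choose integers $m_j$ which are non-zero exactly when $T_j$ is vertical. If the base is orientable, arrange that $\sum m_j=0$, which is possible by Proposition \ref{dichotomy}(2). If not, arrange that $\sum m_j$ is odd. Set
\[
\psi(h)=\psi(y_i)=0,\qquad \psi(x_j)=2m_j,\qquad \psi(z)=-\textstyle\sum m_j .
\]
Let $h$ translate by $1$, let $y_i$ translate by $b_i/a_i$, and let $z$, if present, act by $t\mapsto-t$. If $T_j$ is not vertical, let $x_j$ translate by $\tau_{T_j}(x_j)/\tau_{T_j}(h)$. Let the remaining $x_j$, of which there is at least one, act by translations chosen to satisfy the last relation. An element $g$ reverses orientation exactly when $\psi(g)$ is odd, and (a)--(c) hold.

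Now choose signs $\epsilon,\epsilon'\in\{\pm1\}$, a point $t\in\R$, and a left-order $\prec$ on $\pi_1(M)$, which exists by Theorem \ref{brw}. Declare $g$ positive if the first non-zero entry of
\[
\big(\epsilon\,\psi(g),\ \epsilon'(g(t)-t)\big)
\]
is positive, or if both entries vanish and $1\prec g$. By (a), this defines a left-order. Take the set of all orders so obtained. It is conjugation-invariant, because conjugation only changes $\epsilon'$, $t$ and $\prec$.

By (b) and (c), the restrictions of these orders to $\pi_1(T)$ lie in $\mathfrak O(T)$. We check that every member of $\mathfrak O(T)$ occurs. If $T$ is vertical, then $\epsilon$ controls the sign of the elements with $\tau_T>0$, and $\epsilon'$ controls the sign of the generator $h$ of $\ker\tau_T$. If $T$ is not vertical, then $\epsilon'$ controls the first sign. A generator of $\ker\tau_T$ has a fixed point, and taking $t$ to be that point lets $\prec$ control the second.
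\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Dynamical realisation shows that (2) implies (3). The converse is Theorem \ref{brw}. The one reducible case, $\R P^3\#\R P^3$, does not satisfy (3), as its group is generated by torsion. We proved in \S\ref{foliations} that (2) implies (1).

Assume (1), and choose $\F$ by Theorem \ref{br}. If $W$ is Seifert fibred, then Proposition \ref{dichotomy}(1) with $M=W$ gives (3). Otherwise, the sets of orders given by Proposition \ref{family} on the two sides of each JSJ torus $T$ both restrict to $\mathfrak O(T)$. Theorem \ref{bg} then gives (2).
\end{proof}

\section{Horizontal and strongly rational foliations}\label{refinements}

\begin{proof}[Proof of Theorems \ref{horizontal} and \ref{rational}]
$(2)\Rightarrow(3)$. Use a dynamical realisation of the ordered group $\pi_1(W)/C$. Here we take $C=1$ for Theorem \ref{horizontal}, or when there are no JSJ tori. The action has kernel $C$, and cofinal elements have no fixed points.

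$(3)\Rightarrow(2)$. Both $\rho(\pi_1(W))$ and, by Theorem \ref{main}, $\pi_1(W)$ are left-orderable. Compare elements first by $\rho(g)(0)$, then by a left-order on $\rho(\pi_1(W))$, and last by one on $\pi_1(W)$. In the resulting order the fibres are cofinal and $\ker\rho$ is convex.

$(3)\Rightarrow(1)$. A homeomorphism without fixed points is not conjugate to its inverse in $\Homeo_+(\R)$, so the base orbifold $B$ of each piece $M$ is orientable. The standard suspension construction \cite{EHN} identifies $M$ with $(\widetilde B\times\R)/\pi_1(M)$, where the action on $\R$ is $\rho$. The sets $\widetilde B\times\{t\}$ project to a horizontal foliation, which on each boundary torus $T$ is modelled on the line $\R$ with the action $\rho|\pi_1(T)$. These foliations glue by Lemma \ref{unique}. The result is taut, because the fibres are closed transversals. If $\ker\rho\cap\pi_1(T)\cong\Z$, then $\rho(\pi_1(T))$ is infinite cyclic and acts freely, so $T$ is fibred by closed leaves.

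$(1)\Rightarrow(3)$. In both theorems the given foliation is taut, is transverse to the JSJ tori, and meets them in suspensions. A compact annulus leaf of a piece therefore meets a closed transversal, and cannot be boundary-parallel. So \S\ref{pieces} applies.

We claim that no torus $T$ is vertical in a piece $M$. This is clear for a horizontal foliation. For a strongly rational one, Lemma \ref{fixed} would make every leaf of $M$ meeting $T$ a compact annulus without holonomy. By Reeb stability the union of these leaves is open and closed, so $M$ is an annulus bundle over the circle. It is then a twisted $I$-bundle over the Klein bottle. This piece has one boundary torus and, by our convention, an orientable base, contrary to Proposition \ref{dichotomy}(2).

By Proposition \ref{dichotomy}(1), the leaf space of each piece is a line on which its fibres have no fixed points. The lines of two pieces meeting along $T$ are identified $\pi_1(T)$-equivariantly through $I_T$. Since the pieces form a tree, their actions combine to give the required $\rho$. In the strongly rational case, $\ker\rho\cap\pi_1(T)$ is generated by the class of a leaf of $T$.
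\end{proof}

\end{document}
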